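\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\DeclareMathOperator*{\wlim}{w-lim}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}

\title{Self-Similar Markov Processes Started from the Origin in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dereich, D\"oring and Kyprianou determined which real self-similar Markov processes that avoid the origin can be started there. In higher dimensions the known conditions are only sufficient, and they rest on duality and regularity assumptions.

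We give necessary and sufficient conditions in every dimension. A Feller self-similar process on $\R^d\setminus\{0\}$ has a Feller extension that leaves the origin if and only if its exit distribution from the unit ball converges as the starting point tends to zero. No ergodicity is assumed. For an irreducible angular part we show that this is equivalent to a non-lattice condition together with an explicit integral test. The one-dimensional test, written with the averaged L\'evy measure, remains sufficient but is not necessary in the plane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Markov process is self-similar if a dilation of space can be undone by a linear change of time. The origin is the fixed point of all dilations, so scaling relates the laws of the process along each ray but does not provide a law started from zero. Whether such a law exists, and whether it is the limit of the laws started nearby, is a question that goes back to Lamperti \cite{Lam}. We answer it for processes in $\R^d$ that do not hit the origin, and begin by recalling what is known.

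\subsection{Positive, Real and Multidimensional Processes}
A positive self-similar Markov process is a time-changed exponential of a L\'evy process. Outside the lattice case it can be started from zero precisely when the overshoots of the L\'evy process over high levels converge \cite{BY,CC,BS,CKPR}. An integral test for this goes back to Chow \cite{Chow} and Doney and Maller \cite{DM}.

For real-valued processes the L\'evy process is replaced by a Markov additive process (MAP) with two modulating states \cite{Kiu,CPR}. Dereich, D\"oring and Kyprianou \cite{DDK} proved that, in the irreducible non-lattice case, the process can be started from zero if and only if Chow's condition holds for the sum of the jump measures of the MAP. Rates of convergence for overshoots of MAPs with finitely many states were found in \cite{DT}.

In $\R^d$ the modulator is a Markov process on the sphere \cite{Kiu,ACGZ}. The closest earlier result is due to Kyprianou, Rivero, \c Seng\"ul and Yang \cite{KRSY}. They give sufficient conditions for convergence at the apex of a cone and describe the limit by time reversal. Their hypotheses include upward regularity, a reversibility property of the MAP, and stability conditions on the modulator and on its ladder process. One obstacle to exact criteria was pointed out by Alsmeyer and Buckmann \cite{AB}: on a continuous state space, regeneration yields increments that are only $1$-dependent, so the fluctuation theory of random walks does not apply.

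\subsection{Main Results}
Let $\cH\subset\R^d\setminus\{0\}$ be a Borel cone and $\cS=\{\theta\in\cH:|\theta|=1\}$. We call $\cH$ \emph{closed} if $\cS$ is compact, the main example being $\cH=\R^d\setminus\{0\}$. Let $Z$ be the canonical process on the Skorokhod space $\mathbf D$ of c\`adl\`ag paths in $\R^d$. We consider a strong Markov family $\{\P^z:z\in\cH\}$ on $\mathbf D$ such that, for some $\alpha>0$,
\[
\text{the law of $(cZ_{c^{-\alpha}t})_{t\ge0}$ under $\P^z$ is $\P^{cz}$,}\qquad z\in\cH,\ c>0.
\]
Throughout we assume:
\begin{itemize}
\item[\bf(T)] Under every $\P^z$, almost surely, $Z_t\in\cH$ and $Z_{t-}\ne0$ for all $t>0$.
\item[\bf(F)] The map $\cH\ni z\mapsto\P^z$ is weakly continuous.
\end{itemize}
Condition (T) is the regime studied in \cite{DDK}. Condition (F) follows from scaling if $d=1$, and it holds for every Feller semigroup on a locally compact $\cH$ \cite[Theorem 4.2.5]{EK}.

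With $T_r=\inf\{t\ge0:|Z_t|\ge r\}$, consider the following two conditions.
\begin{itemize}
\item[\bf(O)] As $z\to0$, the measures $\P^z(T_1<\infty,\,Z_{T_1}\in\cdot\,)$ converge weakly to a probability measure on $\cH$.
\item[\bf(U)] There are $R>1$ and $t>0$ with $\inf_{\theta\in\cS}\P^\theta(T_R\le t)>R^{-\alpha}$.
\end{itemize}
We say that $Z$ \emph{can be started from the origin} if $\P^0=\wlim_{z\to0}\P^z$ exists on $\mathbf D$ and $\P^0(Z_t\in\cH\text{ for all }t>0)=1$. Our first theorem makes no assumption on the angular motion.

\begin{theorem}\label{thm1}
The process can be started from the origin if and only if {\rm(O)} and {\rm(U)} hold. In that case $\{\P^z:z\in\cH\cup\{0\}\}$ is a self-similar strong Markov family, and it is the only Markov extension under which $Z_t\in\cH$ almost surely for each $t>0$.

If $\cH$ is closed, then {\rm(O)} implies {\rm(U)}, and the following are equivalent:
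\begin{enumerate}
\item The transition semigroup has a Feller extension to $\cH\cup\{0\}$ for which $0$ is not a trap.
\item As $z\to0$, $\P^z$ converges weakly to a law other than the point mass at the zero path.
\item Condition {\rm(O)} holds.
\end{enumerate}
\end{theorem}

To make the criterion explicit we use the Lamperti--Kiu representation
\begin{equation}\label{LK}
Z_t=e^{\xi_{A_t}}\,\Theta_{A_t},\qquad A_t=\int_0^t|Z_s|^{-\alpha}\,ds,
\end{equation}
in which $(\xi,\Theta)$ is a MAP on $\R\times\cS$. We write $P^{x,\theta}$ for its laws, $P_\theta=P^{0,\theta}$ and $P_\nu=\int\nu(d\theta)P_\theta$. We assume:
\begin{itemize}
\item[\bf(B)] The laws of $|Z|$ under $\P^\theta$, $\theta\in\cS$, are relatively compact on the Skorokhod space of paths in $(0,\infty)$.
\item[\bf(I)] There are $\delta>0$, a probability measure $\nu$ on $\cS$ and an independent exponential time $\mathbf e$ such that $P_\theta(\Theta_{\mathbf e}\in\cdot\,)\ge\delta\nu$ for all $\theta\in\cS$.
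\end{itemize}
On a closed cone, (B) is automatic by (F). There, (I) holds as soon as $\Theta$ is irreducible with respect to a measure whose support has non-empty interior in $\cS$, such as surface measure. This is because compact sets are petite for a Feller chain with this property \cite[Propositions 6.2.8 and 5.5.6]{MT}.

Under (I) the modulator has a unique invariant probability measure $\pi$. Define the averaged jump measure $\Pi$ and the function $m$ by
\[
\Pi(B)=E_\pi\Big[\sum_{0<s\le1}\1_{\{\Delta\xi_s\in B\setminus\{0\}\}}\Big],\qquad
m(x)=1+\int_{|y|>1}\big(y^2\wedge x|y|\big)\,\Pi(dy),\quad x\ge1 .
\]
The criterion has two parts.
\begin{itemize}
\item[\bf(NL)] There are no $a>0$ and Borel $\chi:\cS\to\mathbb C$ with $|\chi|=1$ such that $e^{ia\xi_{\mathbf e}}\chi(\Theta_{\mathbf e})=\chi(\Theta_0)$, $P_\pi$-almost surely.
\item[\bf(C)] $\int_{|y|>1}|y|\,\Pi(dy)<\infty$, and one of the following holds:
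\begin{itemize}
\item[(i)] $E_\pi[\xi_1]>0$;
\item[(ii)] $E_\pi[\xi_1]=0$ and $\displaystyle\int_1^\infty\frac{P_\pi(\xi_t>t)}{m(t)}\,dt<\infty$.
\end{itemize}
\end{itemize}
The moment condition makes $\xi_1$ integrable under $P_\pi$ (Lemma \ref{lln}). Condition (NL) is Shurenkov's non-arithmeticity \cite{Shu,Als}.

\begin{theorem}\label{thm2}
Assume {\rm(B)} and {\rm(I)}. Then $Z$ can be started from the origin if and only if {\rm(NL)} and {\rm(C)} hold. If {\rm(NL)} holds and {\rm(C)} fails, then no strong Markov extension to $\cH\cup\{0\}$ leaves $0$ instantaneously.
\end{theorem}

Thus, for a Feller process on $\R^d\setminus\{0\}$ with irreducible angular part, each of the statements (1)--(3) is equivalent to (NL) and (C) together. No duality, regularity or hypothesis on ladder processes is needed, and the non-lattice assumption of \cite{DDK} has become part of the criterion.

The test in \cite{DDK} has $t\,\Pi([t,\infty))$ in place of $P_\pi(\xi_t>t)$ and, up to constants, keeps only the negative jumps in $m$. For $d=1$ and under (NL) the two tests agree, since both characterise tightness of overshoots. In higher dimensions they differ.

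\begin{corollary}\label{cor}
Assume {\rm(B)} and {\rm(I)}.
\begin{itemize}
\item[(a)] If $\int_{y>1}y^2\,\Pi(dy)<\infty$, in particular if $Z$ is continuous, then $Z$ can be started from the origin if and only if {\rm(NL)} holds.
\item[(b)] If $\int_{|y|>1}|y|\,\Pi(dy)<\infty$ and $E_\pi[\xi_1]=0$, then {\rm(C)} is implied by
\begin{equation}\label{naive}
\int_1^\infty\frac{x\,\Pi((x,\infty))}{m(x)}\,dx<\infty .
\end{equation}
\item[(c)] There is a process on $\R^2\setminus\{0\}$ that satisfies {\rm(I)}, has $E_\pi[\xi_1]=0$ and can be started from the origin, but violates \eqref{naive}.
\end{itemize}
\end{corollary}

\subsection{Sketch of the Proof}
As in \cite{DDK}, convergence is reduced to the position and the time of exit from small balls. Unlike there, we do not construct a candidate for $\P^0$ in advance.

\textbf{Step 1:} Under (U), the process $|Z|^\alpha$ sampled at suitable stopping times grows geometrically in mean. This gives $\E^z[T_r]\le Cr^\alpha$ without any fluctuation theory. Tightness and uniqueness of the limit then follow from (O), and it suffices to know (O) for a randomised radius.

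\textbf{Step 2:} A coupling shows that, under (NL), the randomised exit law forgets bounded changes of the starting point of the MAP. It therefore converges as soon as the overshoots are tight.

\textbf{Step 3:} Regeneration reduces $\xi$ to a sequence whose increments stay within a bounded distance of i.i.d.\ variables and which is a martingale in the centred case. We prove Chow's criterion for such sequences by estimating their Green function.

\subsection{Organisation of the Article}
Section \ref{sec:proof} contains the main argument and the examples. The results on MAPs behind Steps 2 and 3 are proved in the Appendix. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Proof}\label{sec:proof}

Write $\vartheta_hw=w_{h+\cdot}$ for the shift on $\mathbf D$. We use the standard fact that
\begin{equation}\label{shift}
(h,w)\mapsto\vartheta_hw\ \text{ is continuous at $(h,w)$ if $h=0$ or $w$ is continuous at $h$.}
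\end{equation}

\subsection{Convergence Lemma}

\begin{lemma}\label{exit}
If {\rm(U)} holds, then $\E^z[T_r]\le Cr^\alpha$ for all $z\in\cH$ and $r>0$.
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. Let $p$ be the infimum in (U) and $c=pR^\alpha-1>0$. Put $S_0=0$ and
\[
S_{n+1}=\inf\{s>S_n:|Z_s|\ge R|Z_{S_n}|\}\wedge\big(S_n+t|Z_{S_n}|^\alpha\big).
\]
Let $Y_n=(|Z_{S_n}|\wedge R)^\alpha$ and $N=\inf\{n:|Z_{S_n}|\ge1\}$. On $\{n<N\}$, scaling and the strong Markov property show that $Y_{n+1}\ge R^\alpha Y_n$ with conditional probability at least $p$. So the conditional mean of $Y_{n+1}-Y_n$ is at least $cY_n$. Summing over $n$ and using $Y_n\le R^\alpha$ gives
\[
c\,\E^z\Big[\sum_{n<N}Y_n\Big]\le R^\alpha .
\]
Moreover $0<S_{n+1}-S_n\le tY_n$ for $n<N$. On $\{N=\infty\}$ the times $S_n$ would therefore increase to a finite limit with $Z_{S_n}\to0$, contrary to (T). Hence $T_1\le S_N\le t\sum_{n<N}Y_n$.
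\end{proof}

\begin{lemma}\label{limits}
Suppose that $\Q=\wlim_{z\to0}\P^z$ exists. Then $\Q$ is self-similar, and it differs from the point mass at the zero path if and only if {\rm(U)} holds. In that case, $\Q$-almost surely, all $T_r$ are finite and $T_r\to0$ as $r\to0$. Moreover, for each $r>0$ the law of $\vartheta_{T_r}Z$ under $\P^z$ converges to its law under $\Q$.
\end{lemma}

\begin{proof}
Self-similarity passes to the limit because rescaling is continuous on $\mathbf D$. If $\Q$ is non-trivial, then for some $t$ the open event $\{|Z_s|>1\text{ for some }s<t\}$ has probability $2c>0$. Hence
\[
\P^\theta(T_R\le tR^\alpha)=\P^{\theta/R}(T_1\le t)\ge c
\]
for all $\theta$ and all large $R$, which gives (U). Conversely, assume (U). The event $\{\sup_{s\le t}|Z_s|<2r\}$ is open, so Lemma \ref{exit} yields $\Q(T_r>t)\le C(2r)^\alpha/t$. Thus $\Q$ is non-trivial and $T_r$ behaves as claimed.

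Call $r$ exceptional for a path $w$ if $u\mapsto T_u(w)$ is discontinuous at $r$, or if $r\in\{|w_t|,|w_{t-}|\}$ for a jump time $t$ of $w$. Each path has only countably many exceptional values. By Fubini's theorem and self-similarity, any fixed $r$ is $\Q$-almost surely not exceptional.

Suppose $r$ is not exceptional for $w$, $T_r(w)<\infty$, and $w_n\to w$ locally uniformly. Then $T_r(w_n)\to T_r(w)$, with equality for large $n$ if $w$ jumps at $T_r(w)$. By \eqref{shift}, $\vartheta_{T_r}w_n\to\vartheta_{T_r}w$. Composing with time changes extends this to Skorokhod convergence $w_n\to w$, and the continuous mapping theorem applies.
\end{proof}

\begin{proposition}\label{conv}
Assume {\rm(U)}. Let $\rho$ be a random variable in $[e^{-1},1]$, independent of $Z$ and possibly constant. Suppose that, as $z\to0$, the law of $Z_{T_\rho}$ under $\P^z$ converges weakly to a probability measure $\mu$ on $\cH$. Then $Z$ can be started from the origin.
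\end{proposition}

\begin{proof}
Let $z_n\to0$. Put $Z^\eps=\vartheta_{T_{\eps\rho}}Z$ and let $\mu_\eps$ be the image of $\mu$ under multiplication by $\eps$. By scaling, the strong Markov property and (F), the law of $Z^\eps$ under $\P^{z_n}$ converges to $\P^{\mu_\eps}$.

Let $w'$ be the usual c\`adl\`ag modulus. Shift a partition for $Z^\eps$ by $T_{\eps\rho}$ and extend its first interval back to $0$. This shows that
\[
w'(Z,h,N)\le2\big(\eps+|Z_0^\eps|+w'(Z^\eps,h,N)\big),\qquad
\sup_{s\le N}|Z_s|\le\eps+\sup_{s\le N}|Z^\eps_s|.
\]
Since $\mu_\eps\to\delta_0$ as $\eps\to0$, the sequence $(\P^{z_n})$ is tight \cite[Corollary 3.7.4]{EK}.

Let $G$ be bounded and uniformly continuous on $\mathbf D$. By \eqref{shift}, $G(\vartheta_hw)\to G(w)$ as $h\to0$, uniformly for $w$ in compact sets. Tightness and Lemma \ref{exit} therefore give
\[
\lim_{\eps\to0}\limsup_{n\to\infty}\big|\E^{z_n}[G(Z)]-\E^{z_n}[G(Z^\eps)]\big|=0 .
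\]
So every subsequential limit integrates $G$ to $\lim_{\eps\to0}\E^{\mu_\eps}[G]$, and $\P^0=\wlim_{z\to0}\P^z$ exists. By Lemma \ref{limits}, integrated over the law of $\eps\rho$, the process $Z^\eps$ has law $\P^{\mu_\eps}$ under $\P^0$. As $T_{\eps\rho}\to0$, condition (T) shows that $Z_t\in\cH$ for all $t>0$, $\P^0$-almost surely.
\end{proof}

\subsection{Verification of the Conditions}
Let $\tau_y=\inf\{t\ge0:\xi_t\ge y\}$. Let $g:\R\times\cS\to[-1,1]$ be Borel and $1$-Lipschitz in its first variable, and put
\begin{equation}\label{deff}
f(x,\theta)=\int_{-1}^0E^{x,\theta}\big[g(\xi_{\tau_u},\Theta_{\tau_u});\,\tau_u<\infty\big]\,du .
\end{equation}

\begin{lemma}\label{verif}
Under {\rm(B)}, {\rm(I)}, {\rm(NL)} and {\rm(C)}, the hypotheses of Proposition \ref{conv} hold with $\log\rho$ uniform on $[-1,0]$.
\end{lemma}

\begin{proof}
By Theorem \ref{tight}, condition (U) holds, all $\tau_y$ are finite, and
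\[
\eta(b):=\sup_{x<y,\ \theta}P^{x,\theta}(\xi_{\tau_y}>y+b)\to0\qquad\text{as }b\to\infty.
\]
For $x<y\le-1$ we have $f(x,\theta)=E^{x,\theta}[f(\xi_{\tau_y},\Theta_{\tau_y})]$. Hence, for a fixed $\theta_0$,
\[
|f(x,\theta)-f(y,\theta_0)|\le2\eta(b)+\sup_{0\le a\le b,\ \theta'}|f(y+a,\theta')-f(y,\theta_0)| .
\]
The last term vanishes as $y\to-\infty$, by Proposition \ref{flat}. So $f(x,\theta)$ converges to a constant as $x\to-\infty$, uniformly in $\theta$.

Now $f(x,\theta)$ is the mean of $g$ at the log-polar coordinates of $Z_{T_\rho}$ under $\P^{e^x\theta}$. The laws of $Z_{T_\rho}$ are tight in $\R^d\setminus\{0\}$, so they converge weakly there to some $\mu$. Taking $g=\1_B(\theta)$ shows that the angular marginals converge setwise. By Nikodym's theorem their limit is a probability measure on $\cS$, and it must be the angular marginal of $\mu$. Thus $\mu(\cH)=1$.
\end{proof}

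\subsection{Proof of the Main Results}

\begin{proof}[Proof of Theorem \ref{thm1}]
Conditions (O) and (U) are sufficient by Proposition \ref{conv} with $\rho=1$, and necessary by Lemma \ref{limits}. Suppose that they hold.

\textbf{Step 1: Markov property and uniqueness.} For bounded continuous $G$, the map $z\mapsto\E^z[G]$ is continuous on $\cH\cup\{0\}$. Being self-similar, $\P^0$ has no fixed times of discontinuity. So for bounded continuous $\phi$ and $t_1,\dots,t_k\le t$ the identity
\[
\E^z\big[\phi(Z_{t_1},\dots,Z_{t_k})\,G(\vartheta_tZ)\big]=\E^z\big[\phi(Z_{t_1},\dots,Z_{t_k})\,\E^{Z_t}[G]\big]
\]
passes to the limit $z\to0$. The strong Markov property follows by approximating stopping times from above and using \eqref{shift}.

Let $\Q$ be the law from $0$ of another Markov extension as in the statement. Under $\Q$, the process $\vartheta_tZ$ has law $\int\Q(Z_t\in dz)\,\P^z$ for $t>0$. Letting $t\downarrow0$ gives $\Q=\P^0$.

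\textbf{Step 2: closed cones.} Let $\cH$ be closed and assume only (O). The probability $\P^\theta(T_R<\infty)=\P^{\theta/R}(T_1<\infty)$ is non-increasing in $R$ and tends to $1$, so it equals $1$. Fix $p\in(2^{-\alpha},1)$. For each $\theta$ there is $t$ such that the open event $\{|Z_s|>2\text{ for some }s<t\}$ has $\P^\theta$-probability greater than $p$. By (F) and compactness, one $t$ serves all $\theta$. This proves (U).

The implication (1)$\Rightarrow$(2) holds because the law of a Feller process depends continuously on its starting point \cite[Theorem 4.2.5]{EK}. The implication (2)$\Rightarrow$(3) follows from Lemma \ref{limits}, since $\cH\cap\{|z|\ge1\}$ is closed.

Assume (3), so that $\P^0$ exists. For every $r$ the family $\{\P^z:z\in\cH\cup\{0\},\,|z|\le r\}$ is compact, hence tight. Consequently
\begin{equation}\label{usc}
\lim_{h\to0}\sup_{|z|\le r}\P^z\Big(\sup_{s\le h}|Z_s-z|>\eta\Big)=0,\qquad\eta>0.
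\end{equation}
With the Markov property at time $t-h$, this shows that no $\P^z$ has a fixed time of discontinuity. So $z\mapsto\E^z[\phi(Z_t)]$ is continuous for $\phi\in C_0(\cH\cup\{0\})$. It vanishes at infinity because, by scaling and \eqref{usc}, $\P^z(|Z_t-z|>|z|/2)\to0$ as $|z|\to\infty$. Finally $\E^z[\phi(Z_t)]\to\phi(z)$ as $t\to0$. These properties give (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Sufficiency follows from Lemma \ref{verif} and Proposition \ref{conv}. If $Z$ can be started from the origin, then (O) holds by Theorem \ref{thm1}. Proposition \ref{lattice} then gives (NL), and Theorem \ref{tight}(b) gives (C).

For the last assertion we argue as in \cite{DDK}. Let $\Q$ be the law from $0$ of a strong Markov extension with $T_\eps\to0$ almost surely, so that $Z_{T_\eps}\to0$. For $\eps<r$ and $b>0$,
\[
\Q(T_r<\infty,\,|Z_{T_r}|\le b)=\int\Q(T_\eps<\infty,\,Z_{T_\eps}\in dz)\,\P^z(T_r<\infty,\,|Z_{T_r}|\le b).
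\]
By Theorem \ref{tight}(b) and scaling, the right-hand side tends to $0$ as $\eps\to0$. Hence $T_r=\infty$ almost surely for every $r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We use the cycle increment $W$ and the integral $\mathcal I$ of the Appendix.

(a) Lemma \ref{moments} with $\varphi(w)=w^2$ gives $E[(W^+)^2]<\infty$. As $m\ge1$, we get $\mathcal I<\infty$. Now (C) follows from Lemma \ref{lln} and Proposition \ref{tests}.

(b) Apply Lemma \ref{moments} with $\varphi(w)=\int_0^wx/m(x\vee1)\,dx$. By \eqref{naive}, $E[\varphi(W^+)]<\infty$, so $\mathcal I<\infty$ and Proposition \ref{tests} applies.

(c) Identify the circle with $\R/2\mathbb Z$, represented by $(-1,1]$. For $\theta\ne0$ put
\[
L(\theta)=|\theta|^{-2/3},\qquad p(\theta)=\frac1{1+\log L(\theta)},
\]
and put $L(0)=p(0)=0$. At rate one, let $\Theta$ jump from $\theta$ to an independent uniform point $\theta'$, while $\xi$ jumps by $BL(\theta)-L(\theta')$. Here $B$ is Bernoulli with parameter $p(\theta)$. Between jumps let $\xi$ increase at the constant speed $\int L(1-p)\,d\pi>0$, where $\pi$ is the uniform law.

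Since $p(\theta)\to0$ as $\theta\to0$, the jump kernel is weakly continuous and the MAP is Feller. Condition (I) is clear, and $E_\pi[\xi_1]=0$. Condition (NL) holds because $\xi$ moves linearly before its first jump.

Let $L_n$ and $B_n$ belong to the state entered at the $n$th jump, and let $N_t$ count the jumps. Let $Y_t$ be the linear part of $\xi$ minus $\sum_{n=1}^{N_t}(1-B_n)L_n$. Then $Y$ is a centred L\'evy process without positive jumps, and
\[
Y_t-L_{N_t}\le\xi_t\le Y_t+L_0 .
\]
At the jump times, $Y$ is a centred random walk and so is non-negative infinitely often. The lower bound then shows that $\xi$ spends an infinite amount of time above $-4$. Hence \eqref{LK} defines a process satisfying (T). It satisfies (F), since the time change is continuous at paths with $\int_0^\infty e^{\alpha\xi_s}ds=\infty$.

By the upper bound, $P_\pi(\xi_t>t)\le\pi(L>t/2)+e^{-ct}$, which is integrable because $\pi(L>x)=x^{-3/2}$. So (C) holds and $Z$ can be started from the origin. On the other hand, for large $x$ we have $\Pi((x,\infty))\ge cx^{-3/2}/\log x$ and $m(x)\le C\sqrt x$. Thus \eqref{naive} fails.
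\end{proof}

\subsection{Remarks on the Proof}

\begin{remark}
In the last example a large upward jump only cancels the downward jump before it, so it produces no large overshoot. The measure $\Pi$ cannot see this dependence, whereas $P_\pi(\xi_t>t)$ does.
\end{remark}

\begin{remark}
On cones that are not closed, (O) does not imply (U). Let $\cS=\{\theta_0,\theta_1,\dots\}$ be discrete. On the ray of $\theta_0$ let $Z$ move outwards deterministically. From $r\theta_n$, $n\ge1$, let it jump to $r\theta_0$ after an exponential time of mean $nr^\alpha$. The exit law from the unit ball is always $\delta_{\theta_0}$, but (U) fails.
\end{remark}

\begin{remark}
In Theorem \ref{thm2}, condition (I) cannot be weakened to unique ergodicity. Let $\xi_t=t$ and let $\Theta$ be the horocycle flow of a compact hyperbolic surface, embedded in a sphere. This flow is uniquely ergodic \cite{Fur} and mixing, so (NL) and (C) hold. The exit laws are point masses that follow the flow, and they do not converge.
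\end{remark}

\begin{remark}
Even for $d=1$, ``non-lattice'' must be understood as in (NL). Adding $\sqrt2\,\1_{\{\Theta_t=1\}}$ to an integer-valued MAP gives a process that need not be confined to a lattice. It nevertheless violates (NL), so $\P^0$ does not exist.
\end{remark}

\begin{remark}
Our argument does not give the pathwise descriptions of $\P^0$ found in \cite{DDK,KRSY}. On cones that are not closed, (B) and (I) are genuine restrictions, and without them we obtain only the criterion of Theorem \ref{thm1}.
\end{remark}

\appendix
\section{Results for Markov additive processes}

Conditions (T), (F), (B) and (I) are in force throughout the Appendix.

\subsection{Basics}
By (B) there is $h>0$ such that $\P^\theta(\sup_{s\le h}|\log|Z_s||\ge1/2)\le1/2$ for all $\theta$. Put $h'=he^{-\alpha/2}$. Between the successive times $S_{n+1}=S_n+h|Z_{S_n}|^\alpha$, the clock $A$ gains at least $h'$ with conditional probability at least $1/2$. Hence $A_\infty=\infty$.

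So \eqref{LK} defines $(\xi,\Theta)$ for all times. It is a strong Markov process that is invariant under translations of $\xi$ \cite{Kiu,ACGZ}. Moreover $\int_0^\infty e^{\alpha\xi_s}ds=\infty$ almost surely, as this is the lifetime of $Z$.

Let $\zeta$ be the minimum of $h'$ and the first time at which $|\xi|\ge1/2$. Then $P_\theta(\zeta=h')\ge1/2$. Also $\sup_{s\le\zeta}|\xi_s|\le\sup_{s\le h}|\log|Z_s||$, which is tight uniformly in $\theta$ by (B). Iterating $\zeta$ gives
\begin{equation}\label{ut}
\lim_{x\to\infty}\sup_\theta P_\theta\Big(\sup_{s\le t}|\xi_s|\ge x\Big)=0,\qquad t>0.
\end{equation}
A jump of modulus greater than $1$ occurs in $(0,h']$ with probability at most $1/2$, from any starting point. By the strong Markov property, $\Pi(|y|>1)<\infty$.

Let $\lambda$ be the rate of $\mathbf e$, and let $r_1<r_2<\dots$ be an independent Poisson process of rate $\lambda$, with $r_0=0$. Put
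\[
Q_a\phi(\theta)=E_\theta[e^{ia\xi_{r_1}}\phi(\Theta_{r_1})],\qquad Q=Q_0.
\]
By (I), $Q$ has a unique invariant law $\pi$, which is then invariant for $\Theta$, and
\begin{equation}\label{doeblin}
|Q^n\phi-\pi(\phi)|\le2(1-\delta)^n\|\phi\|_\infty,\qquad\pi\le\delta\sum_{n\ge0}\nu Q^n .
\end{equation}
The operators $Q_a$ preserve bounded continuous functions. Indeed, $Q_a\phi(\theta)$ is the $\P^\theta$-mean of
\[
\int_0^\infty\lambda e^{-\lambda A_t}|Z_t|^{ia}\phi(Z_t/|Z_t|)\,dA_t.
\]
By Scheff\'e's lemma this functional is continuous on the set of paths that satisfy (T) and $A_\infty=\infty$, so (F) applies.

\subsection{Regeneration}
We use the splitting method of \cite{AN,Num}, arranged so that $\xi$ moves by a bounded amount while $\Theta$ regenerates. Put $t_n=r_{2n}$. Call $[t_{n-1},t_n]$ the $n$th \emph{step}, and let $M_n=\sup_{t_{n-1}\le s\le t_n}|\xi_s-\xi_{t_{n-1}}|$.

\begin{lemma}
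There are $K,\delta_0>0$ and a probability measure $\nu_0$ on $\cS$ such that $P_\theta(\Theta_{t_1}\in\cdot\,,\,M_1\le K)\ge\delta_0\nu_0$ for all $\theta$.
\end{lemma}

\begin{proof}
By \eqref{ut}, choose $K$ with $P_\theta(\sup_{s\le r_1}|\xi_s|>K/2)\le\delta/16$ for all $\theta$. Let $k(\theta,v)$ be a jointly measurable $\nu$-density of the absolutely continuous part of $P_\theta(\Theta_{r_1}\in dv,\ \sup_{s\le r_1}|\xi_s|\le K/2)$. By (I), $\int(\delta-k(\theta,v))^+\nu(dv)\le\delta/16$. Hence $\nu\{v:k(\theta,v)<\delta/2\}\le1/8$.

By Fubini's theorem, the set $B$ of all $v$ with $\nu\{u:k(u,v)<\delta/2\}\le1/4$ has $\nu(B)\ge1/2$. For $v\in B$ we get $\int k(\theta,u)k(u,v)\,\nu(du)\ge\delta^2/8$. Take $\delta_0\nu_0=(\delta^2/8)\,\nu|_B$.
\end{proof}

Let $q(\theta,v)\in[0,1]$ be a jointly measurable density of $\delta_0\nu_0(dv)$ with respect to $P_\theta(\Theta_{t_1}\in dv,\,M_1\le K)$. Using independent coins, declare step $n$ a \emph{link} with probability $q(\Theta_{t_{n-1}},\Theta_{t_n})\1_{\{M_n\le K\}}$. Let $(\cF_t)$ be the right-continuous filtration of the MAP, the Poisson process and the coins of completed steps. Given $\cF_{t_{n-1}}$, step $n$ is a link with probability $\delta_0$, and in that case $\Theta_{t_n}$ has law $\nu_0$.

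Let $N_1<N_2<\dots$ be the indices of the links. Their gaps are i.i.d.\ geometric. Put $\sigma_0=0$, $\sigma_k=t_{N_k}$ and $s_k=t_{N_{k+1}-1}$. The $k$th \emph{cycle} $[\sigma_k,\sigma_{k+1}]$ thus ends with the link $[s_k,\sigma_{k+1}]$.

Let $\cG_k$ be generated by $N_{k+1}$ and the history up to time $s_k$. For $k\ge1$, the process restarted at $\sigma_k$, with $\xi$ reset to $0$, is independent of $\cG_{k-1}$ and has law $P_{\nu_0}$. Define
\[
W_k=\xi_{s_k}-\xi_{\sigma_k},\qquad
\overline W_k=\sup_{\sigma_k\le s\le\sigma_{k+1}}(\xi_s-\xi_{\sigma_k}),\qquad
W_k^*=\sup_{\sigma_k\le s\le\sigma_{k+1}}|\xi_s-\xi_{\sigma_k}| .
\]
We write $W,\overline W,W^*$ for these variables with $k=0$ under $P_{\nu_0}$, and put $F(x)=P(W>x)$.

The link increments destroy independence, so we compensate them. Let $\beta(\theta)=E_\theta[\xi_{t_1}\mid N_1=1]$, so that $|\beta|\le K$, and put
\[
V_k=\xi_{s_k}+\beta(\Theta_{s_k}),\qquad D_k=V_k-V_{k-1}.
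\]
Then $D_k$ is the centred increment of the $k$th link plus $W_k+\beta(\Theta_{s_k})$. For $k\ge1$ and every starting point, we therefore have:
\begin{itemize}
\item[(V1)] $|D_k-W_k|\le3K$, and $(W_k,\Theta_{s_k})$ is independent of $\cG_{k-1}$, with a law not depending on $k$.
\item[(V2)] The law of $D_k$ given $\cG_{k-1}$ depends only on $\Theta_{s_{k-1}}$. If $E[W^+]<\infty$, its mean is the constant $\gamma:=E_{\nu_0}[\xi_{\sigma_1}]\in[-\infty,\infty)$.
\item[(V3)] $(D_j)_{j\ge k+1}$ is independent of $\cG_{k-1}$, with a law not depending on $k$. In particular $V_k/k\to\gamma$ almost surely if $E[W^+]<\infty$.
\end{itemize}

The measure $\delta_0\sum_{n\ge0}P_{\nu_0}(N_1>n,\,\Theta_{t_n}\in\cdot\,)$ is an invariant law of $Q^2$, so it equals $\pi$. This gives the cycle formula
\begin{equation}\label{palm}
P_\pi(\,\cdot\,)=\delta_0\sum_{n\ge0}P_{\nu_0}\big(N_1>n,\ \text{the process restarted at }t_n\in\cdot\,\big).
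\end{equation}

For a stopping time $\tau$, let $\tau'$ be the end of the first link that begins at or after $\tau$. Note that $\sigma_1\le\tau'$, and that the first $s_k\ge\tau$ lies in $[\tau,\tau']$. Given $\cF_\tau$, with probability at least $1-(1-\delta_0)^n$ the time $\tau'$ is no later than the $(2n+2)$th Poisson point after $\tau$. By \eqref{ut} there is therefore a deterministic function $\eps(x)\to0$, as $x\to\infty$, such that
\begin{equation}\label{rest}
P\Big(\sup_{\tau\le s\le\tau'}|\xi_s-\xi_\tau|\ge x\,\Big|\,\cF_\tau\Big)\le\eps(x)\qquad\text{on }\{\tau<\infty\},
\end{equation}
for every starting point. Fix $x_0\ge K\vee1$ with $\eps(x_0)\le1/2$. Applying \eqref{rest} at first passage times gives
\begin{equation}\label{otta}
P(\overline W>x)\le2F(x-2x_0),\qquad P(W^*>x)\le2P(|W|>x-2x_0).
\end{equation}

\subsection{Moments of a cycle}

\begin{lemma}\label{moments}
Let $\varphi\ge0$ be continuous and non-decreasing on $[0,\infty)$, with $\varphi(0)=0$ and $\varphi(w)/w^2$ non-increasing. With $C$ independent of $\varphi$,
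\begin{gather*}
E[\varphi(\overline W)]\le C\Big(\varphi(1)+\int_{y>1}\varphi\,d\Pi\Big),\qquad
E[\varphi(W^*)]\le C\Big(\varphi(1)+\int_{|y|>1}\varphi(|y|)\,\Pi(dy)\Big),\\
\int_{|y|>1}\varphi(|y|)\,\Pi(dy)\le C\big(\varphi(1)+E[\varphi(|W|)]\big).
\end{gather*}
\end{lemma}

\begin{proof}
Let $u_0=0$ and $u_{i+1}=\inf\{s>u_i:|\xi_s-\xi_{u_i}|\ge x_0\}$, and put $I=\max\{i:u_i\le\sigma_1\}$. By \eqref{rest}, $P(I\ge i)\le2^{-i}$ from any starting point. Let $X_1\ge X_2\ge\dots$ be the upward jumps greater than $2x_0$ in $(0,\sigma_1]$, padded with zeros. Then
\begin{equation}\label{decomp}
\overline W\le3x_0(I+1)+\sum_{j\ge1}X_j .
\end{equation}

For $y\ge2x_0$, let $J_y$ be the number of jumps greater than $y$ in $(0,\sigma_1]$. By \eqref{palm}, $E_{\nu_0}[J_y]=c_0\Pi((y,\infty))$ with $c_0=E[t_1]/\delta_0$. Applying \eqref{rest} at the $j$th such jump gives $P(J_y\ge j+1)\le P(J_y\ge j)/2$. Therefore
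\[
E[\varphi(X_j)]\le2^{1-j}c_0\int_{y>2x_0}\varphi\,d\Pi.
\]
The function $\sqrt\varphi$ is subadditive, so Minkowski's inequality applied to \eqref{decomp} proves the first bound. The second follows in the same way from the moduli of all jumps.

For the third, let $J_y$ count the jumps of modulus greater than $y$. For $y\ge8x_0$, the geometric bound and \eqref{otta} give
\[
c_0\Pi(|u|>y)=E[J_y]\le2P(J_y\ge1)\le2P(W^*>y/2)\le4P(|W|>y/4).
\]
Integrate against $d\varphi(y)$, and use $\varphi(4w)\le16\varphi(w)$ and $\Pi(|y|>1)<\infty$.
\end{proof}

Taking $\varphi(w)=w^2\wedge xw$ shows that, up to constant factors and uniformly in $x\ge1$,
\begin{equation}\label{mequiv}
m(x)\asymp1+E[W^2\wedge x|W|]\asymp1+E[(W^*)^2\wedge xW^*].
\end{equation}
If $E|W|<\infty$, then $m$ is finite and non-decreasing, and $m(x)/x$ decreases to $0$.

\subsection{Laws of large numbers}

\begin{lemma}\label{lln}
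The conditions $E[W^+]<\infty$, $E|W|<\infty$ and $\int_{|y|>1}|y|\,\Pi(dy)<\infty$ are equivalent. If they hold, then $E_\pi|\xi_1|<\infty$ and $\gamma=c_0E_\pi[\xi_1]\ge0$.
\end{lemma}

\begin{proof}
Suppose $E[W^+]<\infty$ and $\gamma\in[-\infty,0)$. By \eqref{otta}, $\overline W_k/k\to0$. During cycle $k$ we have $\xi\le V_{k-1}+2K+\overline W_k$. Since $V_k/k\to\gamma$ and $\sigma_k=O(k)$, we get $\limsup\xi_t/t<0$. This contradicts $\int_0^\infty e^{\alpha\xi_s}ds=\infty$. Hence $\gamma\ge0$ and $E|W|<\infty$.

The equivalence with the condition on $\Pi$ is Lemma \ref{moments} for $\varphi(w)=w$. The two-sided form of \eqref{decomp}, using only the jumps in $(0,t_1]$, gives $E_\pi[M_1]<\infty$. Hence $E_\pi[\sup_{s\le t}|\xi_s|]<\infty$ and $E_\pi[\xi_t]=tE_\pi[\xi_1]$. Finally \eqref{palm} gives $\gamma=E_\pi[\xi_{t_1}]/\delta_0$.
\end{proof}

Assume for the rest of this subsection that $E|W|<\infty$ and $\gamma=0$, so that $V$ is a martingale. Split each $D_k$ according to whether $|D_k|\le y$, and centre both parts conditionally. Doob's $L^2$ and $L^1$ inequalities, with (V1) and \eqref{mequiv}, give
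\begin{equation}\label{doob}
P\Big(\max_{i\le n}|V_{k+i}-V_k|>y\,\Big|\,\cG_k\Big)\le C_1\frac{n\,m(y)}{y^2},\qquad y\ge1 .
\end{equation}
If $\xi_0=0$ and $s\le t_n$, then
\begin{equation}\label{path}
\xi_s\le W_0^*+3K+\max_{0\le k<n}(V_k-V_0)+\max_{1\le k\le n}\overline W_k,
\end{equation}
and the analogous bound holds for $|\xi_s|$. For $n=\lceil\lambda t\rceil$ we have $P(t_n<t)\le e^{-ct}$. So \eqref{rest}, \eqref{doob} and $E[W^*]<\infty$ yield
\begin{equation}\label{wlln}
\lim_{t\to\infty}\sup_\theta P_\theta\Big(\sup_{s\le t}|\xi_s|\ge t\Big)=0 .
\end{equation}

The next result is in the spirit of Baum and Katz \cite{BK}. Put
\[
\mathcal I=\int_1^\infty\frac{xF(x)}{m(x)}\,dx .
\]

\begin{proposition}\label{tests}
If $E|W|<\infty$ and $\gamma=0$, then $\mathcal I<\infty$ if and only if $\int_1^\infty P_\pi(\xi_t>t)\,dt/m(t)<\infty$.
\end{proposition}

\begin{proof}
We work under $P_\pi$ with $t$ large, and use that $m(ct)\asymp m(t)$ for fixed $c$.

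\emph{Lower bound.} Let $n=\lfloor\delta_0\lambda t/8\rfloor$, so that $P(s_n>t)\le e^{-ct}$. The events
\[
\Big\{\max_{j<k}|V_j|\le t/2,\ W_k>3t\Big\},\qquad1\le k\le n,
\]
are disjoint. By \eqref{doob} and (V1), each has probability at least $F(3t)/2$, and on the $k$th of them $\xi_{s_k}>2t$. The strong Markov property at $\tau_{2t}$ and \eqref{wlln} now give
\[
P_\pi(\xi_t>t)\ge\tfrac12P_\pi(\tau_{2t}\le t)\ge\tfrac14nF(3t)-e^{-ct}.
\]
This proves the ``if'' part.

\emph{Upper bound.} We use \eqref{path} with $n=\lceil\lambda t\rceil$. By \eqref{palm} and \eqref{mequiv},
\begin{align*}
P_\pi(W_0^*>t/8)&\le E_{\nu_0}[N_1;\,W^*>t/16]\\
&\le\sqrt t\,P(W^*>t/16)+E[N_1;\,N_1>\sqrt t]\le Cm(t)\,t^{-3/2}.
\end{align*}
By \eqref{otta}, the probability that $\overline W_k>t/8$ or $D_k>t/16$ for some $1\le k\le n$ is at most $CtF(t/32)$.

Fix $a$ with $E[(W-3K+a)^-]\le1/(8\lambda)$, and put $D_k'=(D_k\vee(-a))\wedge(t/16)$. Then $E[D'_k\mid\cG_{k-1}]\le1/(8\lambda)$. Let $S$ be the martingale with increments $D_k'-E[D'_k\mid\cG_{k-1}]$. If $D_k\le t/16$ for all $k\le n$, then $V_k-V_0\le S_k+t/4$ for all $k\le n$. The increments of $S$ are at most $t/8$, and their conditional variances are at most $Cv(t)$, where
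\[
v(t)=1+\int_0^tuF(u)\,du.
\]
To exceed $t/4$, the process $S$ must first exceed $t/16$ and then gain a further $t/16$. Applying Kolmogorov's inequality twice, as in \cite{HJ}, gives $P(\max_{k\le n}S_k>t/4)\le Cv(t)^2/t^2$. Altogether,
\[
P_\pi(\xi_t>t)\le C\big(tF(t/32)+m(t)\,t^{-3/2}+v(t)^2/t^2\big).
\]
Suppose $\mathcal I<\infty$. The first two terms are integrable against $dt/m(t)$. For the third, $v(u)\le Cu$ for $u\ge1$, and so
\[
\int_1^\infty\frac{v(t)^2}{t^2m(t)}\,dt\le v(1)^2+2\int_1^\infty v(u)\,uF(u)\int_u^\infty\frac{dt}{t^2m(t)}\,du\le v(1)^2+C\mathcal I.\qedhere
\]
\end{proof}

\subsection{The lattice condition}

\begin{proposition}\label{lattice}
If {\rm(NL)} fails, then {\rm(O)} fails.
\end{proposition}

\begin{proof}
Let $a$ and $\chi$ violate (NL), so that $Q_a\chi=\chi$ $\pi$-almost everywhere. We first replace $\chi$ by a continuous function. Since $|Q_a^n\phi|\le Q^n|\phi|$, the bound \eqref{doeblin} shows that $Q_a^n\chi$ converges uniformly to some $\tilde\chi$, which equals $\chi$ almost everywhere. For continuous $\phi$ with $|\phi|\le1$,
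\[
\limsup_{n\to\infty}\|\tilde\chi-Q_a^n\phi\|_\infty\le\pi(|\chi-\phi|).
\]
The right-hand side can be made arbitrarily small, and $Q_a^n\phi$ is continuous. Hence $\tilde\chi$ is continuous.

By right-continuity, $e^{ia\xi_t}\tilde\chi(\Theta_t)$ is then constant in $t$, $P_\pi$-almost surely. Choose $\theta$ with $|\tilde\chi(\theta)|=1$ for which this holds $P_\theta$-almost surely. Under (O), the quantity
\[
E^{x,\theta}\big[e^{ia\xi_{\tau_0}}\tilde\chi(\Theta_{\tau_0});\,\tau_0<\infty\big]=e^{iax}\tilde\chi(\theta)\,P^{x,\theta}(\tau_0<\infty)
\]
would converge as $x\to-\infty$, and the last probability would tend to $1$. This is impossible.
\end{proof}

Let $\kappa_{u,v}$ be a jointly measurable version of the law of $\xi_{r_1}$ under $P_u$ given $\Theta_{r_1}=v$. Given the sequence $(\Theta_{r_n})$, the increments $\xi_{r_n}-\xi_{r_{n-1}}$ are independent with laws $\kappa_{\Theta_{r_{n-1}},\Theta_{r_n}}$. Let $\Lambda$ be the law of $X-X'$, where $(u,v)$ has law $\nu\otimes\nu$ and, given $(u,v)$, the variables $X,X'$ are independent with law $\kappa_{u,v}$.

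\begin{lemma}\label{dense}
Under {\rm(NL)}, the support of $\Lambda$ generates a dense subgroup of $\R$.
\end{lemma}

\begin{proof}
Otherwise $\int e^{iax}\Lambda(dx)=1$ for some $a>0$. Put $k(u,v)=\int e^{iax}\kappa_{u,v}(dx)$. Then $B=\{|k|=1\}$ has full $\nu\otimes\nu$-measure. Almost surely under $P_\nu$,
\[
e^{ia\xi_{r_1}}=k(\Theta_0,\Theta_{r_1})\qquad\text{on }\{(\Theta_0,\Theta_{r_1})\in B\}.
\]
The same holds with $r_2$ in place of $r_1$, because the law of $r_2$ is absolutely continuous with respect to that of $r_1$. By (I), the law of $\Theta_{r_2}$ given the past at $r_1$ dominates $\delta\nu$. Averaging over $\xi_{r_2}-\xi_{r_1}$, we find that for $\nu$-almost every $v$ the function $\chi=k(\cdot,v)$ satisfies
\begin{equation}\label{cob}
|\chi(\Theta_0)|=1,\qquad e^{ia\xi_{r_1}}\chi(\Theta_{r_1})=\chi(\Theta_0),\qquad P_\nu\text{-almost surely.}
\end{equation}
Again this remains true with $r_2$. By the Markov property at $r_1$, \eqref{cob} therefore holds under $P_{\nu Q}$, and inductively under every $P_{\nu Q^n}$. By \eqref{doeblin} it holds under $P_\pi$, contradicting (NL).
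\end{proof}

\begin{proposition}\label{flat}
Assume {\rm(NL)}. For $f$ as in \eqref{deff} and every $J>0$,
\[
\lim_{x\to-\infty}\ \sup_{|a|\le J}\ \sup_{\theta,\theta'}|f(x+a,\theta')-f(x,\theta)|=0 .
\]
Moreover, $D_2$ is not almost surely zero.
\end{proposition}

\begin{proof}
Translating $u$ in \eqref{deff} shows that $f$ is $3$-Lipschitz in $x$. For fixed $n$, by \eqref{ut},
\begin{equation}\label{harm}
\big|f(x,\theta)-E^{x,\theta}[f(\xi_{r_n},\Theta_{r_n})]\big|\le2P^{x,\theta}(\tau_{-1}<r_n)\to0
\end{equation}
as $x\to-\infty$, uniformly in $\theta$. Let $\Gamma$ be the set of all $a$ such that $\sup_\theta|f(x+a,\theta)-f(x,\theta)|\to0$ as $x\to-\infty$. It is a closed subgroup of $\R$.

Let $a>0$ lie in the support of the symmetric measure $\Lambda$, and let $0<\eta<a/2$. We show that $a\in\Gamma$ by a version of Ornstein's coupling \cite{Lin}. Given $(\Theta_{r_n})$, draw two independent copies $X_n,X'_n$ of each increment. Call $n$ a \emph{move} if $\big||X'_n-X_n|-a\big|<\eta$. Given the past, a move occurs among the next two indices with probability at least $\delta^2\Lambda((a-\eta,a+\eta))>0$. By symmetry, the signs of $X'_n-X_n$ at the moves are independent and fair, even given the modulator and all the unordered pairs $\{X_n,X'_n\}$.

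Start one chain at $(x+a,\theta)$ with increments $X_n$. Start a second at $(x,\theta)$ with the same modulator. It uses $X'_n$ at the moves, until the sum of the signs reaches $1$ or $L$ moves have been made, and it uses $X_n$ at all other times. By symmetry both are copies of the chain $(\xi_{r_n},\Theta_{r_n})$.

Let $p_L$ be the probability that a simple random walk hits $1$ within $L$ steps. With probability $p_L$, the two chains end up at distance at most $L\eta$. The time needed for $L$ moves is tight uniformly in $\theta$. So \eqref{harm} gives
\[
\limsup_{x\to-\infty}\sup_\theta|f(x+a,\theta)-f(x,\theta)|\le3L\eta+2(1-p_L).
\]
Letting $\eta\to0$ and then $L\to\infty$ shows that $a\in\Gamma$. By Lemma \ref{dense}, $\Gamma=\R$. By the Lipschitz bound, the convergence is uniform for $|a|\le J$.

For $\theta\ne\theta'$, use (I) to couple the modulators so that they agree at time $r_n$ with probability at least $1-(1-\delta)^n$. The two displacements of $\xi$ at that time are tight by \eqref{ut}. The first claim now follows from \eqref{harm} and the case $\theta=\theta'$.

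Finally, Lemma \ref{dense} provides some $a>0$ in the support of $\Lambda$. Let the second chain use $X'_n$ at all moves. The difference of the two chains is then a sum of a diverging number of terms with fair signs and moduli in $[a/2,3a/2]$. Hence $(\xi_{r_n})_{n\ge0}$ is not tight. If $D_2=0$ almost surely, then $(\xi_{s_k})$ would be almost surely bounded by (V3), and $(\xi_{r_n})$ would be tight by \eqref{rest}.
\end{proof}

\subsection{Tightness of the overshoots}

\begin{theorem}\label{tight}
Assume {\rm(NL)}.
\begin{itemize}
\item[(a)] If {\rm(C)} holds, then all $\tau_y$ are almost surely finite, {\rm(U)} holds, and
\[
\lim_{b\to\infty}\sup_{x<0,\ \theta}P^{x,\theta}(\xi_{\tau_0}>b)=0.
\]
\item[(b)] If {\rm(C)} fails, then for every $b>0$,
\[
\lim_{x\to-\infty}\sup_\theta P^{x,\theta}(\tau_0<\infty,\ \xi_{\tau_0}\le b)=0.
\]
\end{itemize}
\end{theorem}

By Lemma \ref{lln} and Proposition \ref{tests}, condition (C) is equivalent to
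\begin{equation}\label{CW}
E|W|<\infty,\quad\text{and either}\quad\gamma>0\quad\text{or}\quad\gamma=0\text{ and }\mathcal I<\infty .
\end{equation}
Let $\varrho=\min\{k\ge0:V_k>0\}$, and let $G(B)=E[\sum_{k<\varrho}\1_{\{V_k\in B\}}]$ be the Green measure. By (V1), for $b\ge0$ and every starting point,
\begin{equation}\label{green}
\int F(|v|+b+3K)\,G(dv)\le P(1\le\varrho<\infty,\ V_\varrho>b)\le\int F(|v|+b-3K)\,G(dv).
\end{equation}

\begin{lemma}\label{upper}
Assume {\rm(NL)} and \eqref{CW}. Then $\varrho<\infty$ almost surely, and $P(\varrho\ge1,\ V_\varrho>b)\to0$ as $b\to\infty$, uniformly in the starting point.
\end{lemma}

\begin{proof}
Suppose $\gamma>0$. Then $V_k\to\infty$. By (V1) and (V3) there is $j_0$ such that, given $\cG_k$, with probability at least $1/2$ we have $V_{k+j}>V_k+1$ for all $j\ge j_0$. So $G$ gives mass at most $2j_0$ to each unit interval. The claim follows from \eqref{green} and $E[W^+]<\infty$.

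Now suppose $\gamma=0$ and $\mathcal I<\infty$. We estimate exit times from intervals, as Pruitt \cite{Pru} did for random walks. For $y\ge1$ put
\[
q_y(\theta)=E\big[D_k^2\wedge y|D_k|\ \big|\ \Theta_{s_{k-1}}=\theta\big],\qquad\tilde m(y)=E[D_2^2\wedge y|D_2|].
\]
By (V1) and \eqref{mequiv}, $q_y\le Cm(y)$ and $m(y)\le C(1+\tilde m(y))$. By Proposition \ref{flat}, $\tilde m(y)\ge\tilde m(1)>0$. Hence $\tilde m(y)\ge cm(y)$.

For $y\ge6K$ we have $E[D_k;\,D_k>y\mid\cG_{k-1}]\le\ell(y):=2E[W;\,W>y/2]$. Since $x/m(x)$ is non-decreasing,
\begin{equation}\label{small}
\frac{y\,\ell(y)}{m(y)}\le\frac{4y}{m(y)}\int_{y/4}^\infty F(x)\,dx\le16\int_{y/4}^\infty\frac{xF(x)}{m(x)}\,dx\to0\qquad\text{as }y\to\infty.
\end{equation}

The following estimates hold conditionally on $\cG_j$ when $V_j\in[-y,0]$. To ease notation take $j=0$. Let $\zeta$ be the first exit time of $V$ from $[-2y,0]$. Put $\zeta_n=\zeta\wedge n$ and $Y=V_{\zeta_n}-V_0$.

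Let $\psi$ be the even convex function with $\psi(0)=0$ and $\psi''=2\cdot\1_{[-3y,3y]}$. Then $\psi(u)\le6y|u|$, and
\[
\psi(u+w)-\psi(u)-\psi'(u)w\ge w^2\wedge y|w|\qquad\text{for }|u|\le2y,\ w\in\R .
\]
The martingale property and Wald's identity for the variables $q_y(\Theta_{s_k})$ give
\[
E[\psi(Y)]\ge E\Big[\sum_{k=1}^{\zeta_n}q_y(\Theta_{s_{k-1}})\Big]\ge\tilde m(y)E[\zeta_n]-\sup_\theta q_y(\theta).
\]
On the other hand, $E[Y]=0$, so
\[
E[\psi(Y)]\le12y\,E[Y^+]\le12y\big(2y+\ell(y)E[\zeta_n]\big).
\]
By \eqref{small}, there is $y_0$ such that $E[\zeta]\le Cy^2/m(y)$ for all $y\ge y_0$.

Let $p=P(V_\zeta>0)$. Optional stopping gives
\[
-y\le E[V_\zeta]\le yp+\ell(y)E[\zeta]-2y(1-p).
\]
By \eqref{small}, $\ell(y)E[\zeta]=o(y)$. After enlarging $y_0$ we thus have $p\ge1/6$ for $y\ge y_0$.

Since $y$ may be chosen as large as we like, $P(\varrho<\infty\mid\cG_j)\ge1/6$ for every $j$. L\'evy's zero-one law gives $\varrho<\infty$ almost surely. Restarting at successive returns to $[-y,0]$ gives
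\[
G([-y,0])\le Cy^2/m(y),\qquad y\ge y_0.
\]
The right-hand side of \eqref{green} is therefore at most
\[
CF(b-3K)+C\sum_{j\ge0}\frac{4^j}{m(2^j)}F(2^j+b-3K).
\]
As $\mathcal I<\infty$, this tends to $0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tight}]
(a) By Lemma \ref{upper} and translation invariance, $V$ is unbounded above. Hence all $\tau_y$ are finite.

Let $x<0$ and $b>2K$, and let $k$ be the first index with $s_k\ge\tau_0$. Then $V_j<K$ for $j<k$. If $\xi_{\tau_0}>2b$, then by \eqref{rest} we have $V_k>b-K$, except with probability $\eps(b)$. For $k=0$ this forces $W_0^*>b-2K$. For $k\ge1$ it means that $V$ overshoots the level $K$ by more than $b-2K$. By \eqref{rest} and Lemma \ref{upper}, both events have probability tending to $0$ as $b\to\infty$, uniformly in $(x,\theta)$.

Under $P_\theta$ the pair $(\sigma_1,\xi_{\sigma_1})$ is tight uniformly in $\theta$, and the process restarted at $\sigma_1$ has law $P_{\nu_0}$. Hence $\tau_{\log2}$ is tight uniformly in $\theta$. Since $T_2\le2^\alpha\tau_{\log2}$, condition (U) follows.

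(b) Suppose that the limit is not zero for some $b$. We derive \eqref{CW}. In \eqref{deff}, take for $g$ a $1$-Lipschitz function of the first variable with $\1_{(-\infty,b]}\le g\le\1_{(-\infty,b+1]}$. Then $f(x_n,\theta_n)\ge3c$ for some $c>0$ and some sequence with $x_n\to-\infty$. By translation invariance and monotonicity of $u\mapsto\xi_{\tau_u}$,
\[
f(x-y-1,\theta)\le P^{x,\theta}(\tau_y<\infty,\ \xi_{\tau_y}\le y+b+2).
\]
By Proposition \ref{flat}, for each $J$ there is therefore a starting point for which the right-hand side is at least $2c$ for all $y\in[-J,0]$. Put $b'=b+2+x_0+K$ and apply \eqref{rest} at $\tau_y$. For this starting point and all $y\in[-J,-b']$,
\begin{equation}\label{visit}
P\big(V\text{ visits }[y-b',y+b']\text{ before time }\varrho\big)\ge c .
\end{equation}
The constants $c$ and $b'$ do not depend on $J$.

By \eqref{green} with $b=0$, we have $\int F(|v|+3K)\,G(dv)\le1$. Apply \eqref{visit} with $y=-3jb'$, $j\ge1$, and let $J\to\infty$. This gives
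\[
\sum_{j\ge1}F\big((3j+1)b'+3K\big)\le1/c.
\]
So $E[W^+]<\infty$, and Lemma \ref{lln} yields $E|W|<\infty$ and $\gamma\ge0$.

It remains to show that $\mathcal I<\infty$ if $\gamma=0$. Let $b'\le y\le J/3$. By \eqref{doob}, after its first visit to $[-3y-b',-3y+b']$ the sequence $V$ stays in $[-5y,-y]$ for $\lfloor y^2/(2C_1m(y))\rfloor$ further steps with probability at least $1/2$. By \eqref{visit},
\[
G([-5y,-y])\ge\frac{c\,y^2}{4C_1m(y)} .
\]
For $y=6^j$ these intervals are disjoint. Letting $J\to\infty$, we obtain
\[
\sum_{j\ge0}\frac{36^j}{m(6^j)}\,F(5\cdot6^j+3K)<\infty,
\]
and this implies $\mathcal I<\infty$.
\end{proof}

\end{document}
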